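\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\tw}{tw}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}

\begin{document}
\title{Generic Dimensions of $C^2$ Spline Spaces via Truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a combinatorial formula for the dimension of the space of $C^2$ splines of sufficiently large degree on any generic tetrahedral partition.
It is obtained by determining, in every degree, the generic dimension of $C^2$ splines on triangulated disks and spheres.
In degree three this dimension is given by a transversal count, and in degree four by the number of non-overlapping copies of $K_4$.
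\end{abstract}

\section{Introduction}

A basic question about multivariate splines is to find the dimension of $S^r_d(\Delta)$, the space of $C^r$ functions that are polynomials of degree at most $d$ on each cell of a simplicial partition $\Delta$.
As in rigidity theory, the answer depends on the positions of the vertices, and one asks for a combinatorial formula when the positions are generic.
For $r=1$ in the plane, Billera~\cite{billera}, using a result of Whiteley~\cite{matrix}, proved the formula conjectured by Strang.
For $r=1$ in space, Alfeld, Schumaker and Whiteley~\cite{asw} found the generic dimension for $d\geq 8$ in 1993.

For $r\geq 2$ the problem in space has remained open, however large $d$ is.
The obstacle is that the dimension in large degree involves the homogeneous splines of \emph{every} degree on the link of each vertex (see~\cite{ass,dv1}).
A link is a triangulated disk or sphere.
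On disks, Schumaker's lower bound~\cite{schumaker} is the generic dimension for $d\geq 3r+1$~\cite{as}, and on spheres there is a formula for $d\geq 3r+2$~\cite{ans}.
For $d\leq (3r+1)/2$, generic spheres and generic disks with triangular boundary carry only polynomials~\cite{comb,dv1}.
DiPasquale and Yuan~\cite{dy} describe a generic planar formula for all $d$ as out of reach when $r\geq 2$; see Wu and Deng~\cite{wd} for recent work on the planar $C^2$ case.
The closest result in space is due to DiPasquale and Villamizar~\cite{dv2}, who proved a lower bound in large degree and observed that it is attained in several generic examples.

This paper settles the case $r=2$.
We find the generic dimension on all disks and spheres in all degrees (Theorems~\ref{thm:cubic}, \ref{thm:quintic} and~\ref{thm:quartic}), and deduce the generic dimension on all tetrahedral partitions in large degree (Theorem~\ref{thm:space}).
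Degrees five and higher are the easy part.
The difficulty is in degree four, where the system of smoothness conditions can be square, and where Schumaker's bound is not the right answer.

One step of our proof resembles Tanigawa's work on body-rod-bar frameworks~\cite{tanigawa}.
He attaches a flat to each edge and degenerates the bodies by truncating the flats inside the coordinate block of one vertex at a time.
Following Lov\'asz~\cite{lovasz}, he also treats a constraint taken from a variety as a generic point of the flat spanned by that variety, a device that we borrow.
For splines, the block of a vertex consists of the forms vanishing to order three at that vertex.
In degree five we truncate every block to order four, and Whiteley's vertex splitting argument~\cite{matrix,comb} then applies.
Generic points of flats account for the boundary in degree three and for the copies of $K_4$ in degree four.
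Our truncating subspaces are not generic, so the rank formula of Dilworth truncation is unavailable, and quartics on $K_4$-free triangulations need a further argument.
For these we shrink a whole face to a point and compare several ways of doing so.

Section~\ref{sec:pre} translates splines into flats and motions.
Section~\ref{sec:easy} treats all degrees other than four, and Section~\ref{sec:quartic}, the main part of the paper, treats degree four.
Section~\ref{sec:space} contains the formula for tetrahedral partitions and two remaining problems.

We fix some notation.
Graphs are simple, and $G/K$ is obtained from $G$ by identifying the vertices of $K$, deleting loops and merging parallel edges.
The space of forms of degree $d$ in $x,y,z$ is $S_d$.
Scalars are extended from $\R$ to $\C$ when convenient, which changes no dimension.
The letters $(i,j,k)$ always stand for a cyclic permutation of $(1,2,3)$.

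\section{Preliminaries}
\label{sec:pre}

\subsection{Flats, stresses and motions}

Let $G=(V,E)$ be a graph in which some vertices are \emph{pinned} and the others are \emph{free}.
A \emph{configuration} assigns to each vertex $w$ a nonzero vector $p_w\in\R^3$, adjacent vertices receiving non-proportional vectors.
It is \emph{generic} if all the coordinates are algebraically independent over $\mathbb Q$.
Fix $d\geq 3$.
Let $V_w\subseteq S_d$ consist of the forms vanishing to order at least three at $p_w$, so that $\dim V_w=\binom{d+2}{2}-6$.
For an edge $e=uv$, let $\ell_e$ be a nonzero linear form vanishing at $p_u$ and $p_v$.
The \emph{flat} of $e$ is
\[
{\cal A}_e=\ell_e^3\,S_{d-3}\subseteq V_u\cap V_v .
\]
Orient the edges arbitrarily.
A \emph{stress} is an element of the kernel of the signed incidence map $\bigoplus_e{\cal A}_e\to\bigoplus_{w\text{ free}}V_w$.
A \emph{motion} is an element of the annihilator of its image.
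Thus a motion is a family of functionals $\varphi_w\in V_w^*$, zero at the pinned vertices, such that $\varphi_u=\varphi_v$ on ${\cal A}_{uv}$ for every edge $uv$.

Let $L$ be a simplicial disk or 2-sphere with $n$ interior vertices and $e$ interior edges.
Its graph consists of all vertices and the interior edges, with the boundary vertices pinned.
A \emph{homogeneous $C^2$ spline} assigns an element of $S_d$ to each triangle so that the difference across each interior edge lies in the flat of that edge.
Let ${\cal H}_d(L)$ be the space of these.
The differences form a stress, and every stress arises in this way because $L$ is simply connected (see~\cite{billera,ss}).

On a sphere, a motion is \emph{trivial} if it is the restriction of a single functional on $S_d$.
At a generic configuration that functional is unique.
Indeed, the spaces $V_w$ of the three coordinate points contain every monomial except $xyz$ when $d=3$, and a fourth vertex supplies this one.
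On a disk, only the zero motion is called trivial.
Let $m_d(L)$ be the dimension of the space of motions modulo trivial ones at a generic configuration.
Then
\begin{equation}
\label{eq:dim}
\dim{\cal H}_d(L)=(1+\epsilon_L)\binom{d+2}{2}+e\binom{d-1}{2}-n\left(\binom{d+2}{2}-6\right)+m_d(L),
\end{equation}
where $\epsilon_L$ is $1$ for a sphere and $0$ for a disk.

We recall the situation at one vertex.
The cubes of at most four distinct lines through $p_w$ are independent by Vandermonde's determinant, and the flats of four such lines span $V_w$.
Three such lines can be written as $X$, $Y$ and $X-Y$.
Their cubes generate all quartics in $X,Y$, since $X^2Y^2$ occurs in $(X-Y)^4$.
So their flats span a hyperplane of $V_w$ that contains all forms vanishing to order four.
For $d=4$ the only relation among these three flats is
\begin{equation}
\label{eq:ct}
Y^3(Y-2X)+X^3(2Y-X)+(X-Y)^3(X+Y)=0 .
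\end{equation}

\subsection{Generic points and special positions}
\label{subsec:generic}

Two principles will be used repeatedly.
First, the rank of a matrix with polynomial entries cannot increase under specialization.
In particular, generic configurations have the fewest stresses and motions.

Second, let $p$ be generic, let $w$ be a vertex, and let $\mathbb F$ be the field generated by the coordinates of the other vertices.
Let $v(q)$ be a vector of rational functions over $\mathbb F$.
If a subspace defined over $\mathbb F$ contains $v(p_w)$, then it contains the flat spanned by all the values $v(q)$.
In other words, $v(p_w)$ is a generic point of that flat in the sense of~\cite{lovasz,tanigawa}.

\subsection{Binary forms}
\label{subsec:binary}

Put $o=(0,0,1)$, and let $U=\langle x,y\rangle$ be the space of linear forms vanishing at $o$.
We write $U^m$ for the space of forms of degree $m$ in $x,y$.
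A \emph{direction} is a nonzero vector of $\C^2$, and $[s,t]=s_1t_2-s_2t_1$.
For a direction $t$, define $\ell_t\in U$ by $\ell_t(s)=[s,t]$.

We regard $t\in\C^2$ as the linear function $\ell\mapsto\ell(t)$ on $U$.
A \emph{binary form} is a homogeneous polynomial function $F$ on $U$, and we put $F|_t=F(\ell_t)$.
Thus $s|_t=[s,t]$, and $t$ divides $F$ exactly when $F|_t=0$.
A functional $\psi$ on $U^m$ is the same thing as the binary form $\ell\mapsto\psi(\ell^m)$.
If this form equals $aF$ for a direction $a$, then differentiation at $\ell_a$ gives
\begin{equation}
\label{eq:polar}
m\,\psi(\ell_a^{m-1}\xi)=\xi(a)\,F|_a\qquad(\xi\in U).
\end{equation}
In particular, $\psi$ vanishes on $\ell_a^{m-1}U$ if and only if $a^2$ divides its binary form.

\section{Degrees Other Than Four}
\label{sec:easy}

\subsection{Degree three}

For a set $Y$ of free vertices, let $e(Y)$ be the number of edges with an end in $Y$.
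Put
\[
\nu(G)=\max_Y\,\bigl(4|Y|-e(Y)\bigr),
\]
where $Y=\emptyset$ is allowed.
For spheres and for disks with triangular boundary, the following theorem is in~\cite{comb,dv1}.

\begin{theorem}
\label{thm:cubic}
Let $d=3$, and let $G$ be a plane graph whose pinned vertices lie on the outer face.
At a generic configuration, the motions of $G$ form a space of dimension $\nu(G)$.
In particular, $m_3(L)=\nu(L)$ for a disk, and $m_3(L)=n-4$ for a sphere.
\end{theorem}

\begin{proof}
Here $\dim{\cal A}_e=1$ and $\dim V_w=4$.
Let $B$ be the set of pinned vertices, and delete the edges inside $B$.
Call $G$ \emph{sparse} if $X\cup B$ induces at most $4|X|$ edges for every set $X$ of free vertices.
If there are $n$ free vertices, the rank of the incidence map is at most $4n-\nu(G)$.
By the deficiency form of Hall's theorem, $G$ has a sparse subgraph with exactly this many edges.
So it suffices to show that sparse graphs have no nonzero stress, which we do by induction on $n$.

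Suppose that a sparse graph $G$ has a nonzero stress.
We may assume that it is nonzero on every edge and that no vertex is isolated.
Then every free vertex has degree at least five.

Suppose first that a free vertex $w$ has degree five.
We use the usual 1-extension argument (see~\cite{matroids}).
Call a set $X$ of free vertices of $G-w$ \emph{tight} if $X\cup B$ induces $4|X|$ edges.
The empty set is tight and unions of tight sets are tight, so there is a largest tight set $X$.
By sparsity, the set $N$ of neighbours of $w$ outside $X\cup B$ is nonempty.
Some $u\in N$ is nonadjacent to another neighbour $v$ of $w$.
Otherwise, either $N=\{u\}$ and $X+u$ is tight, or $|N|\geq 2$ and $G$ contains $K_{3,3}$.
Now $G-w+uv$ is plane and sparse, so it has no nonzero stress.
Place $w$ at a general point of the line $uv$.
The edges at $w$ lie on four distinct lines.
Hence a stress of $G$ vanishes on those other than $wu$ and $wv$, and it induces a stress of $G-w+uv$.
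So $G$ has no nonzero stress at this configuration, a contradiction.

Thus all free vertices have degree at least six.
We have $|E|<3n+|B|$ by Euler's formula; when $|B|\geq 3$, apply it after adding a cycle through $B$ and a vertex joined to $B$.
Counting degrees, we find a pinned vertex $b$ with only one neighbour $w$.
The row of the edge $bw$ lies in the span of the other rows, which do not involve $p_b$.
As $\ell_{bw}^3$ is a generic point of $V_w$, that span contains the whole block $V_w$.
So every motion vanishes at $w$.

Pin $w$ and delete its edges to $B$.
The pinned vertices still lie on the outer face.
The space of motions is unchanged, and it is nonzero because $G$ has a nonzero stress and at most $4n$ edges.
By induction its dimension is $4|Y|-e(Y)$ for some nonempty $Y$.
The motions supported on $Y$ have at most this dimension, so the $e(Y)$ rows are independent on the columns of $Y$.
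Then our stress vanishes on these edges, a contradiction.

A sphere is sparse, so its motions have dimension $4n-(3n-6)$, of which ten are trivial.
\end{proof}

\subsection{Degrees five and higher}

\begin{theorem}
\label{thm:quintic}
For $d\geq 5$, $m_d(L)$ is the number of interior vertices of $L$ of degree three.
\end{theorem}

\begin{proof}
Let $J_w$ be the sum of the flats at $w$, and let $T_w\subseteq S_d$ consist of the forms vanishing to order four at $p_w$.
The motions that vanish on every $J_w$ form a space of the asserted dimension.
On a sphere $T_w\subseteq J_w$, and the spaces $T_w$ of any three vertices span $S_d$, as one sees from monomials.
So for a sphere the theorem is equivalent to the following statement.
\begin{quote}
$(*)$ For every motion $\varphi$, one functional on $S_d$ agrees with $\varphi_w$ on $J_w$ for all $w$.
\end{quote}
The case of a disk follows by coning off the boundary and extending a motion by zero.
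The functional then vanishes on three of the spaces $T_w$, so it is zero.

Let $d=5$.
Truncate each block $V_w$ to $T_w$, and each flat ${\cal A}_{uv}$ to ${\cal A}_{uv}\cap T_u\cap T_v$.
If $p_u=(1,0,0)$ and $p_v=o$, the truncated flat is
\[
\langle y^5,\ xy^4,\ y^4z,\ xy^3z\rangle=T_u\cap T_v .
\]
We claim that every motion of the truncated system is the restriction of a functional on $S_5$.
This is clear for the graph $K_3$ placed at the coordinate points, since all the spaces are spanned by monomials.
Every simplicial sphere reduces to $K_3$ by contracting edges $uv$ with exactly two common neighbours $a,b$.
Given a generic configuration of the contracted graph, choose coordinates with $p_v=o$, $p_a=(1,0,0)$ and $p_b=(0,1,0)$.
Put $p_u=(\eps,\eps,1)$ and let $\eps\to0$.
The truncated flat of $uv$ tends to $(x-y)^3U^2+\langle (x-y)^4z\rangle$.
The truncated flats joining $o$ to $a$ and $b$ contain all monomials of $T_v$ except $x^3y^2$, $x^2y^3$ and $x^2y^2z$.
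The forms $(x-y)^3x^2$, $(x-y)^3y^2$ and $(x-y)^4z$ supply these.
So $\varphi_u=\varphi_v$ for every solution of the limit system, and by induction its solutions have dimension $\dim S_5$.
The claim follows.

Given a motion, we may therefore subtract a functional on $S_5$ so that $\varphi_w$ vanishes on $T_w$ for all $w$.
With $p_u=(1,0,0)$ and $p_v=o$, each monomial of ${\cal A}_{uv}=y^3S_2$ lies in $T_u$ or in $T_v$.
Hence $\varphi_u$ and $\varphi_v$ vanish on ${\cal A}_{uv}$, which proves $(*)$.

Now assume $(*)$ in degree $d\geq 5$, and suppose that $L$ is not the boundary of a tetrahedron.
Then three vertices have degree at least four, so the spaces $J_w$ in degree $d-1$ span $S_{d-1}$.
Let $\varphi$ be a motion in degree $d+1$.
For $\xi\in S_1$, the motion $F\mapsto\varphi_w(\xi F)$ determines a functional $\Phi_\xi$ on $S_d$.
We have $\Phi_\xi(\eta F)=\Phi_\eta(\xi F)$ for $F\in J_w$, and hence for all $F\in S_{d-1}$.
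So $\xi F\mapsto\Phi_\xi(F)$ is a well-defined functional on $S_{d+1}$, as required.

For the boundary of a tetrahedron, Schenck~\cite{schenck} proved that the module of $C^2$ splines is free with generators of degrees $0,5,6,7$.
With (\ref{eq:dim}), this gives $m_d=4$ for $d\geq5$.
\end{proof}

\section{Quartic Splines}
\label{sec:quartic}

Throughout this section $d=4$.
Subsection~\ref{subsec:comb} is combinatorial.
In Subsection~\ref{subsec:formula} we state the formula and reduce it to the $K_4$-free case, which is proved in Subsection~\ref{subsec:core}.

\subsection{Caps and reducible sets}
\label{subsec:comb}

A \emph{cap} of $L$ is a subdisk bounded by a 3-cycle and having an interior vertex, its \emph{centre}, adjacent to all three corners.
Let $\cp(L)$ be the largest number of caps no two of which share a triangle.
There is no cap exactly when the 1-skeleton contains no $K_4$.
For a disk, $\cp(L)$ counts the copies of $K_4$ that enclose no other copy.

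A \emph{plane triangulation} is a maximal plane graph with its three outer vertices pinned.
An \emph{apex} of an edge or face $K$ is a vertex outside $K$ that forms a face with two vertices of $K$.

\begin{lemma}
\label{lem:reduce}
Let $G$ be a plane triangulation with $N\geq7$ vertices in which every 3-cycle bounds a face.
Then there is a set $K$ of free vertices such that $G/K$ is a $K_4$-free plane triangulation and $K$ is one of the following:
\begin{description}
\item[(a)] an edge whose ends have degree four;
\item[(b)] a face having a vertex of degree at most five;
\item[(c)] an edge together with its two apexes, both of degree four.
\end{description}
\end{lemma}

\begin{proof}
The graph $G$ is $K_4$-free and has minimum degree at least four.
The only common neighbours of two adjacent vertices are the apexes of their edge.
Hence contracting an edge or a face gives a triangulation.

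Let $K$ be as in (a).
A $K_4$ in $G/K$ would give a chord of the 4-cycle surrounding $K$.
This chord would lie in two faces filling the other side of the cycle, and so $N=6$.
Thus $K$ is as required, and we may assume that no two free vertices of degree four are adjacent.

Call a 4-cycle a \emph{lens} if at least two vertices lie inside it.
Deleting an outer edge exhibits a lens.
Choose a lens $C$ whose set $I$ of inside vertices is as small as possible.
There is no chord inside $C$.
If there is a chord outside $C$, then every vertex lies in $I\cup C$, and $|I|=N-4$.
We make four observations.

\smallskip
(1) \emph{No $w\in I$ is adjacent to two opposite corners of $C$.}
Otherwise $w$ cuts $C$ into two quadrilaterals, each containing at most one vertex and at least one of them containing a vertex.
Such a vertex has degree four and is adjacent to $w$.
An empty quadrilateral has its diagonal at $w$.
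So $w$ also has degree four, contrary to our assumption.
It follows that every corner has at least two neighbours in $I$.

(2) \emph{No lens contains an edge with both ends in $I$.}
A 4-cycle through such an edge either stays in the closed disk bounded by $C$ or uses a chord outside $C$.
In the first case it encloses fewer than $|I|$ vertices.
In the second case it misses an outer vertex, so it encloses at most $N-5<|I|$ vertices.

(3) \emph{Every vertex of degree four in $I\cup C$ is free, and all its neighbours have degree at least five.}
If $C$ has no chord, each corner has a neighbour outside $C$, and so has degree at least five.
If $C$ has a chord, no outer vertex has degree four, since its neighbours would form a lens enclosing $N-5$ vertices.
In both cases a vertex of degree four in $I\cup C$ is free and has all its neighbours in $I\cup C$.
The assertion follows.

(4) \emph{Some face $f\subseteq I$ has a vertex of degree at most five.}
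The closed disk has $3|I|+5$ edges, and each corner has degree at least four in it.
So some $w\in I$ has degree at most five.
By (1), $w$ has at most two neighbours on $C$, and two such neighbours are consecutive around $w$.
Hence $w$ has two consecutive neighbours in $I$.

\smallskip
If all apexes of $f$ have degree at least five, put $K=K_0=f$.
Otherwise let $w$ be an apex of $f$ of degree four, on the edge $uv$, and let $w'$ be the third vertex of $f$.
Put $K_0=\{u,v\}$.
Let $K=\{u,v,w\}$ if $w'$ has degree at least five, and let $K=\{u,v,w,w'\}$ otherwise.
In the last case $G/K$ arises from $G/K_0$ by deleting two vertices of degree three.
In every case, (3) shows that $G/K$ has minimum degree at least four.
Also $K_0\subseteq I$, and every neighbour of $K$ is adjacent to $K_0$.

Suppose that $G/K$ contains a $K_4$.
It consists of the new vertex $c$ and a face $y_1y_2y_3$ of $G$.
Since no degree is three, at least two of the regions $cy_iy_j$ of this $K_4$ contain vertices, and each of those contains at least two.
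One of them, say $cy_1y_2$, does not contain the outer face.
Choose $c_1,c_2\in K_0$ adjacent to $y_1,y_2$ respectively.
If $c_1=c_2$, then $G$ has a separating 3-cycle.
Otherwise $c_1c_2y_2y_1$ is a lens, contradicting (2).
\end{proof}

\subsection{Generic quartic motions}
\label{subsec:formula}

\begin{theorem}
\label{thm:quartic}
We have $m_4(L)=\cp(L)$ for a disk, and $m_4(L)=\max\{3,\cp(L)\}$ for a sphere.
\end{theorem}

The essential case is the following one.
Here $\dim{\cal A}_e=3$ and $\dim V_w=9$, and there are three times as many interior edges as free vertices, so the incidence matrix is square.

\begin{theorem}
\label{thm:core}
A $K_4$-free plane triangulation has no nonzero motion at a generic configuration.
Equivalently, its incidence matrix is nonsingular.
\end{theorem}

We postpone its proof and first deduce Theorem~\ref{thm:quartic}.
Let $f$ be a 3-cycle on vertices $1,2,3$, and take coordinates $x_1,x_2,x_3$ dual to $p_1,p_2,p_3$.
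A \emph{motion of $f$} is a triple $(\varphi_1,\varphi_2,\varphi_3)$ satisfying the conditions of the three edges.
Its \emph{twist} $\tw_f(\varphi)$ is the vector with entries
\[
(\varphi_j-\varphi_k)(x_i^2x_jx_k)\qquad(i=1,2,3).
\]
The spaces $V_i$ are spanned by monomials, their sum is $S_4$, and $V_j\cap V_k={\cal A}_{jk}+\langle x_i^2x_jx_k\rangle$.
So the twist identifies the motions of $f$, modulo restrictions of functionals on $S_4$, with $\R^3$.

\begin{lemma}
\label{lem:fill}
Let $D$ be a generic triangulated disk bounded by a 3-cycle $f$.
\begin{description}
\item[(i)] If $D$ is $K_4$-free, every motion of $f$ extends uniquely to $D$.
For every triangle $g$ of $D$, the extension has $\tw_g=0$ if and only if $\tw_f=0$.
\item[(ii)] Let $D$ be a minimal cap whose centre has coordinates $(c_1,c_2,c_3)$.
A motion of $f$ extends to $D$ if and only if its twist is orthogonal to $(1/c_1,1/c_2,1/c_3)$.
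The extensions of the zero motion are the multiples of one \emph{local motion}, which has nonzero twist on every triangle of $D$.
\end{description}
\end{lemma}

\begin{proof}
(i) The extension is unique and exists by Theorem~\ref{thm:core}.
If $\tw_f=0$, it is therefore the restriction of one functional, and $\tw_g=0$.
For the converse, redraw the graph with $g$ as the outer face.

(ii) The three regions around the centre $c$ are $K_4$-free, so by (i) we may assume that they are triangles.
Rescale the coordinates so that $p_c=(1,1,1)$.
The unique relation among the flats at $c$ is $F_1+F_2+F_3=0$, where $F_i=(x_j-x_k)^3(x_j+x_k-2x_i)$.
A motion extends exactly when $\sum_i\varphi_i(F_i)=0$.
All monomials except the $x_i^2x_jx_k$ cancel in this sum, which equals $-6$ times the sum of the entries of the twist.
Undoing the rescaling gives the criterion.

The local motion is the functional $\varphi_c$ that annihilates the three flats.
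It vanishes on the forms of order four at $p_c$.
If its twist on the triangle $cij$ were zero, it would also vanish on $V_c\cap V_i$ and $V_c\cap V_j$.
These three spaces span $V_c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quartic}]
We use induction on the number of vertices, treating disks first.
We allow the degenerate sphere made of two triangles.

Suppose that $L$ has no cap.
For a sphere, Lemma~\ref{lem:fill}(i) gives $m_4=3$.
For a disk with boundary cycle $b_1\cdots b_m$, add a cycle $w_1\cdots w_m$ and join $w_l$ to $b_l$ and $b_{l+1}$.
If $m=3$, take $w_1w_2w_3$ as the outer face.
Otherwise add a vertex joined to all the $w_l$, and take one of its faces as the outer face.
The result is $K_4$-free, and every motion of $L$ extends to it by zero.
So $m_4=0$ by Theorem~\ref{thm:core}.

Otherwise let $D$ be a minimal cap, and form $L_0$ by replacing $D$ with a single triangle $f$.
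The vector $(1/c_1,1/c_2,1/c_3)$ is a generic point of $\R^3$.
By Lemma~\ref{lem:fill}(ii),
\[
m_4(L)=\begin{cases} m_4(L_0)+1&\text{if $\tw_f$ vanishes on all motions of $L_0$,}\\ m_4(L_0)&\text{otherwise.}\end{cases}
\]
In particular $m_4(L)\geq3$ for a sphere.
The local motions of non-overlapping minimal caps, extended by zero, have disjoint supports and vanish at all corners of these caps.
So they are independent modulo trivial motions, and $m_4(L)\geq\cp(L)$.

For the upper bound, take $\cp(L_0)$ non-overlapping minimal caps of $L_0$.
They give caps of $L$, so $\cp(L)\geq\cp(L_0)$.
We are done unless $\tw_f$ vanishes on all motions of $L_0$.
In that case $f$ lies in none of these caps, by Lemma~\ref{lem:fill}(ii), and hence $\cp(L)\geq\cp(L_0)+1$.
This finishes the proof for disks.
For a sphere, every motion of $L_0$ now differs by a trivial motion from a motion of the disk $L_0-f$.
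Therefore $m_4(L_0)\leq\cp(L_0-f)\leq\cp(L_0)$, and $m_4(L)\leq\cp(L)$.
\end{proof}

Homogenization identifies planar splines with ${\cal H}_d$, so (\ref{eq:dim}) gives the following.

\begin{corollary}
\label{cor:plane}
Let $\Delta$ be a generic triangulation of a polygon, with $b$ boundary vertices and $n$ interior vertices.
Then
\[
\dim S^2_3(\Delta)=b+7-n+\nu(\Delta),\qquad \dim S^2_4(\Delta)=3b+6+\cp(\Delta).
\]
\end{corollary}

\noindent\emph{Remark.}
Schumaker's bound for $S^2_4$ has the number of interior vertices of degree three in place of $\cp(\Delta)$.
To see the difference, split a triangle into three, and subdivide one of the three by the Morgan--Scott split.
No interior vertex has degree three, and the bound is $15$.
The generic dimension is $16$.

\subsection{Proof of Theorem~\ref{thm:core}}
\label{subsec:core}

Let $G$ be a smallest counterexample.
It has no separating 3-cycle, since a motion would vanish first on and outside that cycle, and then inside it.

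Suppose that $G$ has at most six vertices.
Then it is the octahedron, a case treated by Diener~\cite{diener}; here is a short argument.
Let the free vertex $i$ be adjacent to the pinned points $b_j$ and $b_k$.
There is a scalar $\theta_i$ such that $\varphi_i(\ell^4)=\theta_i\,\ell(b_j)^2\ell(b_k)^2$ for all $\ell$ vanishing at $p_i$.
The line $\ell_k$ through $p_i$ and $p_j$ gives $\theta_i\ell_k(b_j)^2=\theta_j\ell_k(b_i)^2$.
The three lines are generic, so all $\theta_i$ are zero, and each $\varphi_i$ vanishes on the forms of order four at $p_i$.
Every flat is spanned by forms of order four at one of its two ends.
Hence $\varphi_i$ vanishes on four flats, and is zero.

So $G$ has at least seven vertices, and Lemma~\ref{lem:reduce} applies.
The matrix of the contracted triangulation is nonsingular by minimality.
We will rule out each of the three cases by shrinking an edge or a face.

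\subsubsection{Limit motions}

Let $K$ be an edge or a face consisting of free vertices.
Take a generic configuration of $G/K$, and choose coordinates that put the contracted vertex at $o$.
Place all of $K$ at $o$.
A \emph{limit motion} is a family $(\varphi_w)$, zero at the pinned vertices, that satisfies the conditions of all edges not inside $K$, and whose members $\varphi_w$ with $w\in K$ agree on $U^4$.
For $w\in K$, the \emph{cubic part} of $\varphi_w$ is the binary form $\ka_w(\ell)=\varphi_w(z\ell^3)$.
The differences $\ka_u-\ka_v$ do not change when an element of $U$ is added to $z$.
For a vertex $a\notin K$, we also write $a$ for a fixed direction of the line from $o$ to $p_a$.

\begin{lemma}
\label{lem:response}
Suppose that the matrix of $G/K$ is square and nonsingular.
Let $c_w$ $(w\in K)$ be binary cubics such that $a$ divides $c_u-c_v$ whenever $a\notin K$ is adjacent to $u$ and $v$.
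Then exactly one limit motion has $\ka_u-\ka_v=c_u-c_v$ for all $u,v\in K$, and it depends linearly on these differences.
\end{lemma}

\begin{proof}
Write $\varphi_w=\varphi_o+\gamma_w$ for $w\in K$, where $\gamma_w$ vanishes on $U^4$ and has cubic part $c_w$.
Edges from $K$ to the same outside vertex impose the same conditions.
We obtain an inhomogeneous linear system whose matrix is that of $G/K$.
\end{proof}

Let $a\notin K$ be adjacent to $u\in K$, and choose $z_a\in z+U$ vanishing at $p_a$.
For a limit motion, define the scalar $\delta_a^u$ by
\[
3(\varphi_a-\varphi_u)(z_a\ell_a^2\xi)=\xi(a)\,\delta_a^u\qquad(\xi\in U).
\]
This makes sense because the left side vanishes for $\xi=\ell_a$.
If $a$ is also adjacent to $v\in K$, then (\ref{eq:polar}) gives
\begin{equation}
\label{eq:switch}
\delta_a^v-\delta_a^u=\frac{\ka_u-\ka_v}{a}\Big|_a .
\end{equation}

\begin{lemma}
\label{lem:first}
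For generic $q:K\to\C^2$, there are a nonzero limit motion and binary quartics $\chi_w$ $(w\in K)$ with the following properties.
Let $u,v\in K$ be distinct, and put $t=q_u-q_v$ and $\Phi=\chi_u-\chi_v+4t\ka_u$.
Then $t$ divides $\ka_u-\ka_v$, and $t^2$ divides $\Phi$.
Moreover, every common neighbour $a\notin K$ of $u$ and $v$ divides $\Phi$, and
\[
(\Phi/a)|_a=-4[t,a]\,\delta_a^u .
\]
\end{lemma}

\begin{proof}
Put $p_w=(\eps q_w,1)$ for $w\in K$.
Let $\pi_w$ be the substitution that fixes $z$ and sends $\ell\in U$ to $\ell-\eps\ell(q_w)z$.
It maps the block of $o$ onto $V_w$, so we may use $\psi_w=\varphi_w\circ\pi_w$ as the unknown at $w$.
As $G$ is a counterexample, it has a nonzero motion over $\C(\eps)$.
Scale it so that its coordinates are polynomials in $\eps$, not all zero at $\eps=0$.
Let $\rho_w(\ell)=\psi_w(\ell^4)$ and $\ka_w(\ell)=\psi_w(z\ell^3)$.

We have $\pi_v\ell_t=\pi_u\ell_t$ and $\pi_v\xi=\pi_u\xi+\eps\xi(t)z$.
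So the conditions of the edge $uv$ read
\[
\ka_u|_t=\ka_v|_t,\qquad \psi_v(\ell_t^3\xi)=\psi_u(\ell_t^3\xi)+\eps\,\xi(t)\,\ka_u|_t\quad(\xi\in U).
\]
By (\ref{eq:polar}), the second condition says that $t^2$ divides $\rho_u-\rho_v+4\eps t\ka_u$.

At $\eps=0$, the difference $\rho_u-\rho_v$ is thus divisible by $t^2$.
It is also divisible by $a^2$ for each common neighbour $a\notin K$.
If $K$ is an edge, there are two such neighbours, and the difference is zero.
If $K$ is a face, the three differences sum to zero and are multiples of three quartics $t^2a^2$, which are independent for generic $q$.
Again they are zero.
Hence the value of our motion at $\eps=0$ is a nonzero limit motion.
Let $\chi_w$ be the coefficient of $\eps$ in $\rho_w$.
Then $t^2$ divides $\Phi$.

Finally, let $F=\ell_a^3\xi$ with $\xi\in U$, write $z_a=z+\eta$, and let $\partial_q$ denote differentiation in the direction $q$.
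Subtract from each linear factor of $F$ the multiple of $z_a$ that makes it vanish at $p_u$.
The result lies in ${\cal A}_{ua}$, and modulo $\eps^2$ it equals
\[
F-\eps z_a\partial_{q_u}F\equiv\pi_u(F-\eps\eta\,\partial_{q_u}F).
\]
Therefore $\psi_u(F-\eps\eta\,\partial_{q_u}F)\equiv\varphi_a(F-\eps z_a\partial_{q_u}F)$.
Subtract the same congruence for $v$, divide by $\eps$, and set $\eps=0$.
This gives
\[
\frac{(\psi_u-\psi_v)(F)}{\eps}\Big|_{\eps=0}+\varphi_u(z\,\partial_tF)=-(\varphi_a-\varphi_u)(z_a\partial_tF)=-[t,a]\,\xi(a)\,\delta_a^u .
\]
The left side is the value at $F$ of the functional with binary form $\Phi$.
Taking $\xi=\ell_a$ shows that $a$ divides $\Phi$, and (\ref{eq:polar}) gives the last assertion.
\end{proof}

\subsubsection{Case (a)}

Let $K=\{u,v\}$ have apexes $a,b$, and let $c$ and $c'$ be the fourth neighbours of $u$ and $v$.
In Lemma~\ref{lem:first}, $\Phi$ is a scalar multiple of $t^2ab$.
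Hence
\begin{equation}
\label{eq:edge}
\delta_a^u/[t,a]+\delta_b^u/[t,b]=0 .
\end{equation}
Give the contracted vertex the functional that agrees with $\varphi_u$ on $U^4$, and whose cubic part agrees with $\ka_u$ at $a,b,c$ and with $\ka_v$ at $c'$.
This yields a motion of $G/K$, which must be zero.
So $\varphi$ vanishes outside $K$, the functionals $\varphi_u,\varphi_v$ vanish on $U^4$, and $\ka_u=\alpha\,abc$, $\ka_v=\beta\,abc'$ for scalars $\alpha,\beta$.
By (\ref{eq:polar}), equation (\ref{eq:edge}) becomes
\[
\alpha\,[a,b]\left(\frac{[c,a]}{[t,a]}-\frac{[c,b]}{[t,b]}\right)=0 .
\]
As $t$ is generic, $\alpha=0$.
Since $t$ divides $\ka_u-\ka_v$, also $\beta=0$.
So the limit motion is zero, a contradiction.

\subsubsection{Two ways of shrinking a face}

Let $K=\{1,2,3\}$ be a face, and let $A_k$ be the direction of its apex on the edge $ij$.
Scale these directions so that
\[
A_1+A_2+A_3=0,\qquad [A_i,A_j]=1 .
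\]
We write $\delta_k^i$ and $\delta_k^j$ for the two scalars at this apex, and $\delta_k$ for their average.

For $t\in\C^2$ and $\la\in\C^3$, say that a limit motion has \emph{type} $(t,\la)$ if $\ka_k-\la_k\,tA_iA_j$ is independent of $k$.
This means that
\[
\ka_i-\ka_j=tA_kH_k,\qquad\text{where } H_k=\la_iA_j-\la_jA_i .
\]
Put $\sigma_k=[H_k,A_k]=\la_i+\la_j$.
The map $\la\mapsto(H_1,H_2,H_3)$ is injective, so its image is the whole 3-dimensional space of triples with $\sum_kA_kH_k=0$.
Thus, if a direction $t$ divides all three differences, the limit motion has type $(t,\la)$ for a unique $\la$.
For this type, (\ref{eq:switch}) gives
\begin{equation}
\label{eq:sides}
\delta_k^j=\delta_k+\tfrac12[t,A_k]\sigma_k,\qquad \delta_k^i=\delta_k-\tfrac12[t,A_k]\sigma_k .
\end{equation}

Let $t_1+t_2+t_3=0$ in $\C^2$, and fix weights $\theta_k$.
Consider the following linear system for a limit motion $\varphi$ and vectors $g_1,g_2,g_3\in\C^2$:
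\begin{equation}
\label{eq:system}
\begin{gathered}
(\ka_i-\ka_j)|_{t_k}=0,\qquad
[t_k,A_k][g_k,A_k]=-4\bigl(\theta_k\delta_k^i+(1-\theta_k)\delta_k^j\bigr),\\
\sum_kt_k^2A_kg_k=4\sum_kt_k\bigl(\theta_k\ka_i+(1-\theta_k)\ka_j\bigr).
\end{gathered}
\end{equation}
This system always has a nonzero solution $(\varphi,g)$.
For generic $t_k=q_i-q_j$, apply Lemma~\ref{lem:first} to both orientations of $ij$, and define $g_k$ by
\[
t_k^2A_kg_k=\chi_i-\chi_j+4t_k\bigl(\theta_k\ka_i+(1-\theta_k)\ka_j\bigr).
\]
For arbitrary $t_k$ the assertion follows by specialization.

The first way of shrinking makes one side much shorter than the other two.

\begin{lemma}
\label{lem:thin}
Let $s,t,A_1,A_2,A_3$ be pairwise independent, and put $a_l=[t,A_l]$ and $s_l=[s,A_l]$.
For each $k$ there is a nonzero limit motion of some type $(t,\la)$ such that
\begin{gather}
\la_is_j=\la_js_i,\label{eq:h1}\\
\delta_i^k/a_i+\delta_j^k/a_j=0,\label{eq:h2}\\
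[s,t]\,\delta_k^j=s_k\bigl(a_i[t,H_i]+2a_j\delta_i^k\bigr).\label{eq:h3}
\end{gather}
\end{lemma}

\begin{proof}
Let $k=3$.
In (\ref{eq:system}) take $t_1=-t$, $t_2=t-\eps s$ and $t_3=\eps s$.
Choose the weights that select vertex $3$ on the edges $23$ and $31$, and vertex $2$ on the edge $12$.
With $g=\eps^2g_3$, we have
\begin{gather}
t^2A_1g_1+(t-\eps s)^2A_2g_2+s^2A_3\,g=4\eps s(\ka_2-\ka_3),\label{eq:thin}\\
a_1[g_1,A_1]=4\delta_1^3,\qquad (a_2-\eps s_2)[g_2,A_2]=-4\delta_2^3,\qquad s_3[g,A_3]=-4\eps\delta_3^2 .\notag
\end{gather}
Take a solution $(\varphi,g_1,g_2,g)$ that is polynomial in $\eps$ and nonzero at $\eps=0$.

At $\eps=0$, the direction $t$ divides all differences of cubic parts, and $s$ divides $\ka_1-\ka_2$.
This gives the type and (\ref{eq:h1}).
By (\ref{eq:thin}), $t^2$ divides $g$ at $\eps=0$.
So at $\eps=0$ we have $g=0$, $g_1=\mu A_2$ and $g_2=-\mu A_1$ for a scalar $\mu$.
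Hence $\delta_1^3=-\mu a_1/4$ and $\delta_2^3=\mu a_2/4$.
This proves (\ref{eq:h2}), and shows that $\varphi\neq0$ at $\eps=0$.

Let $g'$ be the coefficient of $\eps$ in $g$.
The coefficient of $\eps$ in (\ref{eq:thin}) gives
\[
2\mu\,tA_1A_2+sA_3\,g'\equiv4\,tA_1H_1\pmod{t^2}.
\]
So $g'=\mu't$, where $\mu's_3a_3=-4\delta_3^2$.
Dividing by $t$ and evaluating at $t$, we get $2\mu a_1a_2-\mu'a_3[s,t]=4a_1[t,H_1]$.
This is (\ref{eq:h3}).
\end{proof}

The second way keeps all three sides of the same order.

\begin{lemma}
\label{lem:fat}
For generic $\la$ there is a nonzero limit motion of type $(t,\la)$, for some $t\in\C^2$, such that
\[
\delta_i/\sigma_i-\delta_j/\sigma_j=-\tfrac12[t,A_k]\qquad(k=1,2,3).
\]
\end{lemma}

\begin{proof}
In (\ref{eq:system}) take $\theta_k=1/2$ and $t_k=\la_kH_k$; these vectors sum to zero.
The quadrics $P_k=A_kH_k$ are pairwise coprime and sum to zero.
Their squares are independent, so $\varphi=0$ would force $g=0$.
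Thus $\varphi\neq0$.
Each $\ka_i-\ka_j$ is $P_k$ times a linear factor.
As the three differences sum to zero, these factors are equal, say to $t$.
So $\varphi$ has type $(t,\la)$.

Expansion shows that $\sum_k\la_k^2A_iA_jH_k=-H_1H_2H_3$.
The right side of the last equation in (\ref{eq:system}) is therefore $-2\sum_kt_k\ka_k=2tH_1H_2H_3$.
With $f_k=\la_kg_k$, we obtain
\[
\sum_k\la_kP_k^2\,\frac{f_k}{A_k}=2tH_1H_2H_3,\qquad [f_k,A_k]=-4\delta_k/\sigma_k .
\]
Divide the first identity by $P_1^2$, and subtract its value at $H_3$ from its value at $A_3$.
At both points $P_1=-P_2$, and the term $k=3$ vanishes.
The term $k=1$ contributes
\[
\la_1\left(\frac{[f_1,A_3]}{[A_1,A_3]}-\frac{[f_1,H_3]}{[A_1,H_3]}\right)
=\frac{\la_1[f_1,A_1][A_3,H_3]}{[A_1,A_3][A_1,H_3]}=\sigma_3[f_1,A_1],
\]
and likewise the term $k=2$ contributes $-\sigma_3[f_2,A_2]$.
Since $[H_1,A_3]=[H_2,A_3]=-\la_3$, the right side contributes $2[t,A_3]\sigma_3$.
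This proves the case $k=3$, and the others follow by cyclic symmetry.
\end{proof}

\subsubsection{Case (b)}

Let vertex $3$ have degree at most five.
By Lemma~\ref{lem:response} there is exactly one limit motion of each type $(t,\la)$, and the scalars $\delta_k(t,\la)$ are bilinear.
If vertex $3$ has degree five, let $c$ be the direction of its neighbour that is neither in $K$ nor an apex.
If it has degree four, let $c$ be a generic direction.
Put $a_k=[c,A_k]$.
These numbers are nonzero and sum to zero, and $a_1\neq a_2$ by genericity.

\medskip\noindent\emph{Step 1: the motions of type $(c,\la)$.}
Let $E_k(\la)$ be the left side of (\ref{eq:h2}) for the motion of type $(c,\la)$.
Solving (\ref{eq:sides}) for $\delta_k$, we get
\begin{equation}
\label{eq:dE}
\delta_k(c,\la)=\tfrac12a_k(\la_j-\la_i+E_i+E_j-E_k).
\end{equation}
Note that $[s,c]=s_ia_j-s_ja_i$ and $[c,H_i]=\la_ja_k-\la_ka_j$.
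So when $E_k=0$, equation (\ref{eq:h3}) for $t=c$ becomes
\begin{equation}
\label{eq:hE}
\tfrac12(s_ia_j-s_ja_i)\,a_k(E_i+E_j)-a_k^2s_i\la_j=s_ka_ia_j(\la_k+E_j-E_i).
\end{equation}

The motion of type $(c,(0,0,1))$ is explicit.
It is zero at every vertex except $3$, where it vanishes on $U^4$ and has cubic part $cA_1A_2$.
It has $\delta_3=\delta_1^2=\delta_2^1=0$, and hence $E_1=E_2=E_3=0$.
So the $E_k$ are linear functions of $(\la_1,\la_2)$ alone.

Apply Lemma~\ref{lem:thin} with $k=3$.
By (\ref{eq:hE}), the resulting $\la\neq0$ has $(\la_1,\la_2)\neq0$.
By (\ref{eq:h1}) this pair is proportional to $(s_1,s_2)$.
As $s$ varies, we conclude that $E_3$ is identically zero.

Now take $k=1$, and suppose that $E_1$ is not identically zero.
By (\ref{eq:h1}) we have $s_2\la_3=s_3\la_2$, so $(\la_1,\la_2)\neq0$.
This pair spans the kernel of $E_1$, so we may take it independent of $s$.
Equation (\ref{eq:hE}) reads
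\[
\tfrac12(s_2a_3-s_3a_2)a_1E_2-a_1^2s_3\la_2=-(s_2+s_3)a_2a_3(\la_1-E_2).
\]
Comparing the coefficients of $s_2$ and $s_3$ gives $E_2=2\la_2$ and $a_2\la_1=(2a_2-a_1)\la_2$.
Similarly, if $E_2$ is not identically zero, then $k=2$ gives on its kernel
\[
\tfrac12(s_3a_1-s_1a_3)a_2E_1-a_2^2s_3\la_1=-(s_1+s_3)a_1a_3(\la_2+E_1),
\]
so that $E_1=-2\la_1$ and $a_1\la_2=(2a_1-a_2)\la_1$.

Put $v=(2a_2-a_1,\,a_2)$ and $v'=(a_1,\,2a_1-a_2)$.
They are independent, with determinant $-2(a_1-a_2)^2$.
We have shown that either $E_1=E_2=0$ identically, or
\begin{equation}
\label{eq:values}
E_1(v)=0,\quad E_2(v)=2a_2,\qquad E_1(v')=-2a_1,\quad E_2(v')=0 .
\end{equation}
In both cases the linear forms
\[
P=\delta_1^2/a_1=-\la_2+\tfrac12(E_2-E_1),\qquad P'=\delta_2^1/a_2=\la_1-\tfrac12(E_2-E_1)
\]
are independent.
Indeed, in the second case $P(v)=P'(v')=0$ and $P(v')=P'(v)=a_2-a_1$.

\medskip\noindent\emph{Step 2: a second distinguished direction.}
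Put $\gamma(t)=\frac12\bigl([t,A_1],\,-[t,A_2],\,[t,A_1-A_2]\bigr)$, so that $\gamma_i(t)-\gamma_j(t)=-\frac12[t,A_k]$.
Define linear maps $\sigma$ and $W_t$ from $\C^3$ to $\C^3$ by
\[
\sigma(\la)=(\sigma_1,\sigma_2,\sigma_3),\qquad W_t(\la)_k=\delta_k(t,\la)-\gamma_k(t)\,\sigma_k .
\]
The map $\sigma$ is invertible, and $W_t$ is linear in $t$.
Fix $t'$ independent of $c$.
By Lemma~\ref{lem:fat}, the vectors $\sigma(\la)$, $W_c(\la)$ and $W_{t'}(\la)$ are dependent for generic $\la$, and hence for all $\la$.

For a scalar $\omega$, the first two components of $W_c-\omega\sigma$ are
\[
a_1P-\omega(\la_2+\la_3)\qquad\text{and}\qquad a_2P'-\omega(\la_1+\la_3).
\]
They are independent if $\omega=0$.
If $\omega\neq0$ and they are dependent, then they are equal.
Since $P+P'=\la_1-\la_2$, this gives $(a_1+\omega)P+(\omega-a_2)P'=0$, and so $a_3=0$, which is false.
Thus $W_c-\omega\sigma$ always has rank at least two.
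Consequently $\sigma(\la)$ and $W_c(\la)$ are independent outside finitely many points of $\mathbb P^2$.

Outside these points, $W_{t'}=\omega\sigma+\beta W_c$ for regular functions $\omega$ and $\beta$.
A regular function on the complement of a finite subset of $\mathbb P^2$ is constant.
So the direction $t=t'-\beta c$ satisfies
\begin{equation}
\label{eq:special}
\delta_k(t,\la)=(\gamma_k(t)+\omega)\,\sigma_k\qquad\text{for all }\la .
\end{equation}

Put $b_k=[t,A_k]$.
The limit motion with $\ka_i-\ka_j=ctA_k$ has type $(t,-a)$ and also type $(c,-b)$.
By (\ref{eq:special}) it satisfies $\delta_i/a_i-\delta_j/a_j=-b_k/2$.
By (\ref{eq:dE}), this says that $E_2=\la_1$ and $E_1=-\la_2$ at $\la=-b$.
So $E_1$ and $E_2$ are not both zero, and (\ref{eq:values}) holds.
The form $E_2-\la_1$ then takes the values $a_1$ and $-a_1$ at $v$ and $v'$.
Its kernel is spanned by $v+v'=2(a_2,a_1)$.
Therefore $b$ is proportional to $(a_2,a_1,a_3)$.
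In particular all $b_k$ are nonzero, and $b_1\neq b_2$.

\medskip\noindent\emph{Step 3: the contradiction.}
We may now apply Lemma~\ref{lem:thin} to this $t$, with $k=3$.
By (\ref{eq:sides}) and (\ref{eq:special}),
\[
\delta_1^3=(\omega+b_1)(\la_2+\la_3),\quad \delta_2^3=(\omega-b_2)(\la_1+\la_3),\quad \delta_3^2=(\omega-b_2)(\la_1+\la_2).
\]
By (\ref{eq:h1}) we have $[s,t](\la_1+\la_2)=-s_3(b_2\la_1-b_1\la_2)$.
So (\ref{eq:h2}) and (\ref{eq:h3}) say that $\la$ lies in the kernel of
\[
\begin{pmatrix}
b_1(\omega-b_2)& b_2(\omega+b_1)& -b_3\,\omega\\
b_2(\omega-b_2)& (2b_2-b_1)(\omega+b_1)& b_2(b_1+2\omega)
\end{pmatrix},
\]
a matrix that does not depend on $s$.
The minor on its first two columns is $-(\omega-b_2)(\omega+b_1)(b_1-b_2)^2$.
If $\omega=b_2$, the minor on the last two columns is $-b_1^2b_2b_3$.
If $\omega=-b_1$, the minor on the first and third columns is $b_1b_2^2b_3$.
So the kernel is a line.
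As (\ref{eq:h1}) holds on this line for almost all $s$, it is spanned by $(0,0,1)$.
But the third column is not zero.
This rules out case (b).

\subsubsection{Case (c)}

Let the edge be $12$, with apexes $3$ and $w$ of degree four.
We shrink the face $\{1,2,3\}$, so that $A_3$ is the direction of $w$.
Contracting the edge $12$ in $G-\{3,w\}$ gives the triangulation of Lemma~\ref{lem:reduce}, whose matrix is nonsingular.
Apply Lemma~\ref{lem:response} to $G-\{3,w\}$.
For every binary cubic $\ka$, it gives a unique limit motion of this graph with $\ka_1-\ka_2=\ka$.
In particular, $\delta_1^2$ and $\delta_2^1$ are linear functions of $\ka$.

The vertex $w$ imposes a condition on $\ka$.
Let its two other neighbours be $a$, adjacent to $2$, and $b$, adjacent to $1$.
For the moment use coordinates in which $p_a=(1,0,0)$ and $p_b=(0,1,0)$, and write $p_w=(\zeta/\alpha,\zeta/\beta,1)$.
Put $X=\alpha x-\zeta z$ and $Y=\beta y-\zeta z$.
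For a limit motion of $G$, the direction $A_3$ divides $\ka$, and (\ref{eq:ct}) gives $\Gamma(\ka)=0$, where
\[
\Gamma(\ka)=\varphi_a\bigl(Y^3(Y-2X)\bigr)+\varphi_b\bigl(X^3(2Y-X)\bigr)+\varphi_2\bigl((X-Y)^3(X+Y)\bigr).
\]

We claim that $\Gamma$ does not vanish on all multiples of $A_3$.
Otherwise, since $p_w$ is generic, $\Gamma(\ka)=0$ for all $\alpha,\beta,\zeta,\ka$ with $\ka(\alpha x-\beta y)=0$.
The coefficient of $\zeta$ in $\Gamma(\ka)$ is a cubic form in $\alpha,\beta$.
Its coefficient of $\beta^3$ is $2(\varphi_2-\varphi_a)(zy^3)=0$, and its coefficient of $\alpha^3$ is $2(\varphi_b-\varphi_2)(zx^3)=2\ka(x)$.
Choose $\ka$ with three distinct roots $\alpha x-\beta y$, all with $\alpha\beta\neq0$.
The cubic form then has four roots, although $\ka(x)\neq0$.
This proves the claim.

Hence, for generic $t$, there is up to scale exactly one nonzero cubic $\ka=tA_3H_3$ with $\Gamma(\ka)=0$.
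Apply Lemma~\ref{lem:thin} with $k=1$ and with $k=2$.
The resulting limit motions have $\ka\neq0$.
Indeed, suppose that $\la_1=\la_2=0$.
Then $\la_3=0$ by (\ref{eq:h1}), so $\varphi$ vanishes away from $w$, and (\ref{eq:h2}) gives $\delta_3^1=\delta_3^2=0$.
Thus $\varphi_w$ vanishes on the flats of three lines and on $z_w\ell_{A_3}^2U$.
These span $V_w$, because $(X-Y)^2X$ is not a combination of $X^3$, $Y^3$ and $(X-Y)^3$.
So $\varphi=0$, a contradiction.

We may therefore scale all these motions to have the same $\ka$.
Using (\ref{eq:sides}), (\ref{eq:h1}) and (\ref{eq:h2}), equation (\ref{eq:h3}) for $k=1$ and for $k=2$ becomes
\[
[s,t]\,\delta_1^2=s_1a_3\bigl(2\delta_2^1-[t,H_3]\bigr),\qquad
[s,t]\,\delta_2^1=s_2a_3\bigl([t,H_3]-2\delta_1^2\bigr),
\]
where $a_3=[t,A_3]$.
Both hold for almost all $s$, and $[s,t]$ is not proportional to $s_1$ or $s_2$ as a function of $s$.
The first equation gives $\delta_1^2=0$, and the second then gives $[t,H_3]=0$.
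Hence $\Gamma(t^2A_3)=0$ for generic $t$.
The squares $t^2$ span all binary quadrics, so this contradicts the claim.
Theorem~\ref{thm:core} is proved. \qed

\section{Tetrahedral Partitions}
\label{sec:space}

A \emph{tetrahedral partition} is a finite simplicial complex $\Delta$ in $\R^3$ whose union is a 3-manifold with boundary.
The link $L_v$ of a vertex $v$ is a sphere if $v$ is interior, and a disk otherwise.
Let $f_0,f_1,f_2$ be the numbers of interior vertices, edges and triangles.
Let $g$ be the number of interior edges lying in exactly three tetrahedra, and let $\chi$ be the Euler characteristic of $\Delta$.

\begin{theorem}
\label{thm:space}
Let $\Delta$ be a tetrahedral partition whose vertex coordinates are algebraically independent over $\mathbb Q$.
For all sufficiently large $d$,
\begin{align*}
\dim S^2_d(\Delta)={}&(\chi+f_0)\binom{d+3}{3}+(f_2-4f_1)\binom{d}{3}+3f_1\binom{d-1}{3}+g\,(d-6)\\
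&+\sum_{v\ \mathrm{interior}}\bigl(\deg v-14+\max\{3,\cp(L_v)\}\bigr)
+\sum_{v\ \mathrm{boundary}}\bigl(\nu(L_v)+\cp(L_v)\bigr).
\end{align*}
\end{theorem}

\begin{proof}
The reduction to stars is known in several forms (see~\cite{ass,dv2}).
We include a proof by the localization method of Billera and Rose~\cite{br}.

Homogenize, and let $\ell_\sigma$ be the linear form of an interior triangle $\sigma$.
For a face $\beta$, possibly empty, let $M(\beta)$ be the graded module of families $(F_T)$ of polynomials, indexed by the tetrahedra $T\supseteq\beta$, such that $\ell_\sigma^3$ divides $F_T-F_{T'}$ whenever $T\cap T'=\sigma$.
Then $M(\emptyset)_d\cong S^2_d(\Delta)$.
Restriction, with the signs of the simplicial coboundary, gives a complex
\[
0\to M(\emptyset)\to\bigoplus_{\dim\beta=0}M(\beta)\to\cdots\to\bigoplus_{\dim\beta=3}M(\beta)\to0 .
\]

Fix a nonzero $p\in\C^4$ and an ordering of the vertices.
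Expand $p$ in the homogeneous coordinates of the vertices of $T$, and let $v(T)$ be the first vertex with a nonzero coefficient.
If $T\cap T'=\sigma$ and $\ell_\sigma(p)=0$, then $v(T)=v(T')$.
Let $Q$ be the product of all $\ell_\sigma^3$ with $\ell_\sigma(p)\neq0$.
On alternating cochains, the formula $(hF)_{\beta,T}=Q\,F_{v(T)\beta,T}$ therefore preserves the divisibility conditions.
For each $T$ it is $Q$ times the usual contracting homotopy of a simplex.
So $Q$ annihilates the cohomology of the complex, and $Q(p)\neq0$.
By the Nullstellensatz the cohomology vanishes in large degree, and there
\begin{equation}
\label{eq:alt}
\dim S^2_d(\Delta)=\sum_{\beta\neq\emptyset}(-1)^{\dim\beta}\dim M(\beta)_d .
\end{equation}

Put $B=\binom{d+3}{3}$, $B'=\binom d3$ and $R=4\binom d3-3\binom{d-1}{3}$.
Thus $R$ is the dimension of the space of polynomials of degree at most $d$ vanishing to order three along a line.
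Let $e_\beta$ be the number of interior triangles containing $\beta$.
If $\beta$ is a tetrahedron, a triangle or a boundary edge, the differences across these triangles are unconstrained, and $\dim M(\beta)_d=B+e_\beta B'$.

If $\beta$ is an interior edge, the differences must sum to zero.
By the description of one vertex in Section~\ref{sec:pre},
\[
\dim M(\beta)_d=B+e_\beta B'-R+\begin{cases}d-2&\text{if }e_\beta=3,\\0&\text{otherwise.}\end{cases}
\]

If $\beta$ is a vertex $v$, place it at the origin.
The vectors to its neighbours form a generic configuration of $L_v$, and $M(v)_d\cong\bigoplus_{l\leq d}{\cal H}_l(L_v)$, where ${\cal H}_l=S_l$ for $l\leq2$.
Let $n_v$ be the number of interior edges at $v$, and let $g_v$ of them lie in exactly three tetrahedra.
Summing (\ref{eq:dim}) and using Theorem~\ref{thm:quintic}, we get
\[
\dim M(v)_d=B+\epsilon_{L_v}(B-10)+e_vB'-n_vR+g_v(d-4)+m_3(L_v)+m_4(L_v).
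\]

An interior triangle has three vertices and three edges, and an interior edge has two vertices.
So (\ref{eq:alt}) equals
\[
(\chi+f_0)B-10f_0+f_2B'-f_1R+g(d-6)+\sum_v\bigl(m_3(L_v)+m_4(L_v)\bigr).
\]
Theorems~\ref{thm:cubic} and~\ref{thm:quartic} complete the proof.
\end{proof}

For example, take the three-dimensional Morgan--Scott partition, which is the boundary of the 4-dimensional cross-polytope with one facet removed.
Here $(f_0,f_1,f_2)=(4,18,28)$ and $g=0$.
Each interior vertex contributes $-5$ and each of the four boundary vertices contributes $3$.
The generic dimension in large degree is $\frac52d^3-27d^2+\frac{187}{2}d-57$.

Our proof of Theorem~\ref{thm:space} gives no explicit threshold for $d$.

\begin{problem}
Determine the degrees $d$ for which the formula of Theorem~\ref{thm:space} holds on every generic tetrahedral partition.
\end{problem}

The reduction (\ref{eq:alt}) is valid for every order of smoothness, but Section~\ref{sec:quartic} is specific to $r=2$.

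\begin{problem}
For $r\geq3$, find the generic dimension of $C^r$ splines of degree $2r$ on triangulated disks and spheres.
\end{problem}

\end{document}
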